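\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\kk}{\mathfrak k}
\newcommand{\af}{\mathfrak a}
\newcommand{\agr}{\mathfrak a^{\mathrm{gr}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Es}{\mathsf E}
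\newcommand{\Cs}{\mathsf C}
\newcommand{\LieA}{\mathrm{Lie}\,\mathbb A^{dR}_{\mathcal U}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Zeta and modular elements]{Zeta and modular elements for the relative completion of $\SL_2(\Z)$: a short proof of the freeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
How large is the Galois group which acts on the relative completion of the fundamental group of $\mathcal M_{1,1}$? The main result of Brown's paper \cite{MMV} is a lower bound. Its Lie algebra contains a free Lie algebra with one generator for each odd zeta value, and two for each value $L(f,d)$, where $f$ is a cuspidal eigenform and $d$ is an integer no smaller than its weight. This note gives a short proof, which takes only definitions from \cite{MMV}.

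\subsection{Background}
The model is the projective line minus three points. Elements $\sigma_3,\sigma_5,\ldots$ act on its unipotent fundamental group. They act non-trivially because the odd zeta values are periods \cite{De,DG}, and they generate a free Lie algebra \cite{MTZ} (see \cite{Wil} for a recent account). The two theorems below are the genus one counterparts of these facts. Neither fact is used in the proofs.

\subsection{Genus one}
Let $\GG$ be the relative completion of $\SL_2(\Z)=\pi_1(\mathcal M_{1,1},\partial/\partial q)$. Write $\g$ for its Lie algebra and $\uu$ for that of its pro-unipotent radical. These are pro-objects of the Tannakian category $\Hc$ of Betti and de Rham realisations, whose weight filtration is denoted by $M$. Let $\kk$ be the Lie algebra of the pro-unipotent radical of the Tannaka group of $\Hc$. We use de Rham realisations, with coefficients in $\Qb\subset\C$.

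\subsubsection{Derivations}
Let $N\in\g$ be the logarithm of the loop around the cusp. The Lie algebra $\kk$ acts on $\g$ through
\[
\af=\{D\in M_0\,\mathrm{Der}\,\g\ :\ D\g\subset\uu,\quad D\uu\subset[\uu,\uu],\quad DN=0\}\ .
\]
The Lie algebra $\LieA$ of \cite[\S14.4]{MMV} lies between the image of $\kk$ and $\af$. The further conditions which define it play no role here. Fix any splitting of $M$ by a cocharacter of the Tannaka group, and let $\agr\subset\af$ be the span of the homogeneous elements.

Let $f$ be a normalised cuspidal Hecke eigenform, $V_f$ its realisation, and $d$ an integer greater than or equal to its weight. In \S\ref{sectDer} we define linear maps
\[
z_n:\af\To\Q(2n+1)\quad(n\geq1)\ ,\qquad c_{f,d}:\af\To V_f(d)\ ,
\]
which vanish on commutators. The first is the coefficient of an Eisenstein generator in the inner part of a derivation. The second is the coefficient of a bracket of two Eisenstein generators in the image of a cuspidal one. Up to scalars, they are the functionals used in \cite[\S\S19.1, 19.5]{MMV}. We call $\Phi(D)=\big((z_n(D))_n,(c_{f,d}(D))_{f,d}\big)$ the \emph{symbol} of $D$.

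\subsubsection{Statements}
The following are theorems 1.1 and 1.2 of \cite{MMV}.

\begin{thm}\label{thmA}
Each $z_n$ and each $c_{f,d}$ is surjective on $\kk$. Hence $\kk^{ab}$ contains zeta elements $\sigma_{2n+1}$ of type $\Q(2n+1)$ and modular elements $\sigma'_f(d),\sigma''_f(d)$ of type $V_f(d)$ which are dual to these maps. Their images in $(\LieA)^{ab}$ are non-zero, and every lift of one of them acts non-trivially on $\GG$.
\end{thm}

\begin{thm}\label{thmB}
Any lifts of the elements $\sigma_{2n+1},\sigma'_f(d),\sigma''_f(d)$ to $\LieA$ freely generate a free Lie algebra of derivations of $\g$. More generally, so does every family of elements of $\agr$ whose symbols are linearly independent.
\end{thm}

\subsubsection{Conventions}\label{sectConv}
We keep two conventions of \cite{MMV}. First, distinct eigenforms have distinct types, because one remembers the Hecke action on $V_f$ \cite[\S14.1.1]{MMV}. This is needed only for the word `dual', namely to say that $c_{g,d}$ kills $\sigma'_f(d)$ and $\sigma''_f(d)$ when $g\neq f$ has the same weight as $f$. The surjectivity in theorem \ref{thmA} and the last sentence of theorem \ref{thmB} do not depend on it.

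Second, the lifts in theorem \ref{thmB} have the type of the elements which they lift \cite[\S19.5]{MMV}, so they are homogeneous. We need less. The lifts can be arbitrary elements of $\agr$, or they can be infinite sums, each lying in the step of $M$ given by its weight (remark \ref{remlifts}). We do not assert freeness for other infinite sums.

\subsection{Comparison with earlier work}
The only earlier proof known to us is that of \cite{MMV}, surveyed in \cite{DI}. It computes the periods of double Eisenstein integrals by an extension of Haberland's formula and the Rankin--Selberg method. It converts them into Galois elements by a theory of single-valued iterated integrals. It then identifies a leading term, or `head', of each element, by a transference principle or by the relation $DN=0$, and observes that these particular heads are free.

The main simplification here is that \emph{no head is computed}. We show only that a derivation with non-zero symbol has a head. If the heads of a family satisfy a relation, a change of generators lowers one of them and keeps the symbols independent. This cannot continue indefinitely. In particular, we need not decide whether the Tate classes in brackets of cuspidal generators contribute to the heads. The second simplification is in theorem \ref{thmA}: we compare a representation in a Heisenberg group with its complex conjugate. The difference is the class of an explicit closed form, whose product with a cusp form unfolds at once. Period polynomials, Haberland's formula, transference, and motivic and single-valued periods all disappear.

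Several ideas are borrowed. The functionals, the notion of a head, and the use of the quadratic term of $N$ are Brown's \cite[\S\S16, 19, 21]{MMV}. The unfolding in \S\ref{sectEis} goes back to Beilinson \cite{Be}, and proposition \ref{propRS} is a form of \cite[theorem 9.2]{MMV}. Hain \cite{HaDB} interpreted that theorem as a cup product in Deligne cohomology, which was also computed by Terasoma (see \cite[\S1]{Ha}). Our form $\eta$ is the usual representative of such a product. Lowering degrees by changes of generators is Nielsen's method, which Shirshov \cite{Shir} and Cohn \cite{Co} applied to free Lie algebras.

\subsection{Plan}
Section \ref{sectNot} states the results which we quote. Part I is analytic and evaluates three integrals. Part II is algebraic, and shows that a derivation without a head has zero symbol. Part III deduces the two theorems.

\section{Basic notation and reminders}\label{sectNot}

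\subsection{Modular forms}
\subsubsection{}
Let $\Gamma=\SL_2(\Z)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\langle\pm T\rangle$. Let $\tau=x+iy$ be the coordinate on the upper half plane $\HH$. Estimates as $y\to\infty$ are for bounded $x$. The group $\SL_2$ acts on the space $V_{2n}$ of homogeneous polynomials of degree $2n$ in $X,Y$ by $\gamma P=P\circ\gamma^{-1}$. On vector-valued forms on $\HH$ we put $\gamma\star\phi=\gamma\cdot(\gamma^{-1})^*\phi$, and `invariant' refers to this action of $\Gamma$. Set
\[
u=X-\tau Y\ ,\qquad \bar u=X-\bar\tau Y\ .
\]
If $\gamma$ has bottom row $(p,q)$, then $\gamma^{-1}\star u=u/(p\tau+q)$. So $\omega_f=f u^{2n}d\tau$ is invariant for every modular form $f$ of weight $2n+2$. We write $\omega_n$ for $\omega_f$ when $f$ is the Eisenstein series $E_{2n+2}=\sum_{\Gamma_\infty\backslash\Gamma}(p\tau+q)^{-2n-2}$, whose constant term is $1$.

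Invariant forms compute the cohomology of $\Gamma$, which vanishes in degree two. The class $[\alpha]$ of an invariant form $\alpha=dI$ is that of the cocycle $\gamma\mapsto I-\gamma\star I$. By the Eichler--Shimura theorem, $H^1(\Gamma;V_{2n}\otimes\C)$ has a basis consisting of $[\omega_n]$ and the $[\omega_f],[\bar\omega_f]$, where $f$ runs over the normalised cuspidal eigenforms of weight $2n+2$.

\subsubsection{}
Let $\partial_{ij}=\partial_{X_i}\partial_{Y_j}-\partial_{Y_i}\partial_{X_j}$. For $|a-b|\leq n\leq a+b$, the formula
\[
\langle P,Q,R\rangle=\partial_{12}^{\,a+b-n}\partial_{23}^{\,b+n-a}\partial_{13}^{\,a+n-b}\,P(X_1,Y_1)Q(X_2,Y_2)R(X_3,Y_3)
\]
defines an $\SL_2$-invariant form on $V_{2a}\otimes V_{2b}\otimes V_{2n}$. In the coordinates $u,\bar u$ one has $\partial_{ij}=(\tau-\bar\tau)(\partial_{u_i}\partial_{\bar u_j}-\partial_{\bar u_i}\partial_{u_j})$. Therefore
\begin{equation}\label{tri}
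\langle\bar u^{2a},u^j\bar u^{2b-j},u^{2n}\rangle=
\begin{cases}\text{(non-zero constant)}\cdot y^{a+b+n}&\text{if }j=a+b-n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The case $b=0$ is a non-degenerate pairing $\langle\ ,\ \rangle$ on $V_{2n}$. We extend these pairings to differential forms by the wedge product. By \eqref{tri}, for cusp forms $f,g$ the integral $\int_{\Gamma\backslash\HH}\langle\bar\omega_g,\omega_f\rangle$ is a fixed non-zero multiple of their Petersson product.

\subsection{Relative completion}
Linear maps between pro-finite-dimensional spaces are continuous, commutator subalgebras are closed, and tensor products are completed. We recall from \cite[\S3]{Ha} that a homomorphism from $\Gamma$ to an extension of $\SL_2$ by a unipotent group over $\C$, which lifts the inclusion, extends uniquely to $\GG_\C$. The Lie algebra $\uu$ is free pro-nilpotent, $\g/\uu=\sll$, and
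\[
H^1(\Gamma;V)=\Hom_{\sll}(\uu^{ab},V)
\]
for every $\SL_2$-module $V$, by extending a cocycle to $\GG$ and restricting it to $\uu$. Since $\uu$ is free, there is a map
\[
\pr:[\uu,\uu]\To\uu^{ab}\otimes\uu^{ab}\ ,\qquad[v,w]\mapsto v\otimes w-w\otimes v\ .
\]
The image of $N=\log T$ in $\sll$ is $\varepsilon=-Y\partial/\partial X$.

\subsection{Iterated integrals of length two}\label{sectHeis}
Let $A\otimes B\to Z$ be a map of complex $\SL_2$-modules, written as a product. Let $\mathcal P=A\times B\times Z$ be the group with law
\[
(p_1,p_2,p_3)(p_1',p_2',p_3')=(p_1+p_1',\ p_2+p_2',\ p_3+p_3'+p_1\cdot p_2')\ ,
\]
and let $\pp$ be its Lie algebra. Let $\alpha,\beta,\xi$ be invariant one-forms with values in $A,B,Z$. The system
\begin{equation}\label{system}
dI_1=\alpha\ ,\qquad dI_2=\beta\ ,\qquad dI_3=I_1\cdot\beta+\xi
\end{equation}
has a solution $I:\HH\to\mathcal P$ if and only if $d\alpha=d\beta=0$ and $d\xi=-\alpha\wedge\beta$. The solution is unique up to left multiplication by a constant. Hence $C_\gamma=I\,(\gamma\star I)^{-1}$ is constant, and $\gamma\mapsto C_\gamma\gamma$ is a homomorphism $\Gamma\to\mathcal P\rtimes\SL_2$. It induces a homomorphism of Lie algebras
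\[
\rho_I:\g_\C\To\pp\rtimes\sll\ .
\]
Its first two components on $\uu$ are $[\alpha]$ and $[\beta]$. Its restriction to $[\uu,\uu]$ is therefore $([\alpha]\otimes[\beta])\circ\pr$, followed by the product. Multiplying $I$ on the left by a constant conjugates $\rho_I$ by that constant. Multiplying $I$ on the right by an invariant function does not change $C_\gamma$.

Now take $A=V_{2a}$, $B=V_{2b}$, $Z=A\otimes B$ and the forms $(\omega_a,\omega_b,0)$. If the two Eisenstein series are replaced by $1$, then \eqref{system} has a polynomial solution which vanishes at $\tau=0$. Exactly one solution $I=(I_a,I_b,I_{a,b})$ of the original system differs from it by exponentially small terms as $y\to\infty$. These are the iterated integrals based at $\partial/\partial q$. We write $\rho_{a,b}$ for the corresponding $\rho_I$.

\subsection{Hodge theory}
An object of $\Hc$ is a mixed Hodge structure with a de Rham $\Q$-structure and a real Frobenius \cite{De}. Its two realisations are identified over $\C$, and a bar denotes conjugation with respect to the Betti one. We let $X$ span $\Q(0)$ and $Y$ span $\Q(1)$, which makes $V_{2n}$ and $\sll$ into sums of Tate objects. If $f$ has weight $2n+2$, then $V_f$ has Hodge types $(2n+1,0)$ and $(0,2n+1)$. It is simple, because the real Frobenius exchanges the two Hodge lines.

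The limit mixed Hodge structure on $\g$ is due to Hain \cite[\S\S7, 11--13]{Ha}. For its de Rham $\Q$-structure see \cite[\S\S12--13]{MMV} and \cite{Luo}. We use three basic properties.
\begin{description}
\item[(H1)] The sequence $0\to\uu\to\g\to\sll\to0$ is one of pro-Lie algebras in $\Hc$. The Hecke decomposition of $H^1(\Gamma;V_{2n})$ gives
\[
\uu^{ab}=\prod_{n\geq1}(\Es_n\oplus\Cs_n)\ ,\qquad\Es_n\cong V_{2n}(1)\ ,\qquad\Cs_n\otimes\Qb\cong\bigoplus_fV_f(1)\otimes V_{2n}\ ,
\]
where $f$ has weight $2n+2$. The class $[\omega_n]$ factors through $\Es_n$, and we use it to identify $\Es_n$ with $V_{2n}$ over $\C$.
\item[(H2)] The element $N$ spans a copy of $\Q(1)$ in $\g$.
\item[(H3)] The map $\rho_{a,b}$ from $\g_\C$ to $\big(\Es_a\oplus\Es_b\oplus(\Es_a\otimes\Es_b)\oplus\sll\big)_\C$ preserves the Hodge filtration $F$.
\end{description}
The last property comes from the definition of $F$ by a flat connection form. Modulo the cuspidal generators this form is $\sum_n\omega_n$, since holomorphic one-forms on a curve have zero wedge product \cite[\S13]{Ha}.

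\subsection{Free Lie algebras}\label{sectSW}
We use the Shirshov--Witt theorem \cite{Shir,Witt} in its pro-nilpotent form \cite[\S2]{LM}: a closed subalgebra $\mathfrak b$ of a free pro-nilpotent Lie algebra over $\Qb$ is free pro-nilpotent. In particular, elements of $\mathfrak b$ which are linearly independent in $\mathfrak b^{ab}$ satisfy no non-trivial Lie relation.

\bigskip
\begin{center}{\large\bf Part I: Analysis.}\end{center}

\section{Monodromy at the cusp}
The following is a form of Poincar\'e duality. In \S\ref{sectHeis}, take $A=B=V_{2n}$ and $Z=\C$, with the product $\langle\ ,\ \rangle$.

\begin{lem}\label{lemcusp}
Let $\alpha,\beta$ be linear combinations of the $\omega_f$ and $\bar\omega_f$, for cusp forms $f$ of weight $2n+2$. There exist $\xi$ and a solution $I$ of \eqref{system} such that
\[
\rho_I(N)=\varepsilon+t\ ,\qquad\text{where}\quad t=\int_{\Gamma\backslash\HH}\langle\alpha,\beta\rangle\ \in Z\ .
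\]
\end{lem}
\begin{proof}
Since $H^2(\Gamma;\C)=0$, there is an invariant $\xi$ with $d\xi=-\langle\alpha,\beta\rangle$. Choose $I_1,I_2$ to vanish at $i\infty$. They are then $T$-invariant and exponentially small, so
\[
C_T=\Big(0,\ 0,\ \int_{\tau-1}^{\tau}\big(\langle I_1,\beta\rangle+\xi\big)\Big)\ .
\]
Let $y\to\infty$. The integral of the first term tends to zero. That of $\xi$ tends to $t$, by Stokes' formula on the truncated fundamental domain. As $Z$ is central in $\mathcal P\rtimes\SL_2$, we get $\log(C_TT)=t+\varepsilon$.
\end{proof}

\section{Eisenstein integrals and $L$-values}\label{sectEis}

\subsection{Length one}
For $n\geq1$, consider the $\Gamma_\infty$-invariant function
\[
\psi_n=\int_{\bar\tau}^{\tau}(X-sY)^{2n}ds=\frac{\tau-\bar\tau}{2n+1}\sum_{j+l=2n}u^j\bar u^l\ .
\]
Its average over $\Gamma_\infty\backslash\Gamma$ is the real analytic Eisenstein series
\[
\Ec_n=\sum_{\Gamma_\infty\backslash\Gamma}\gamma^{-1}\star\psi_n=\frac{\tau-\bar\tau}{2n+1}\sum_{\Gamma_\infty\backslash\Gamma}\ \sum_{j+l=2n}\frac{u^j\bar u^l}{(p\tau+q)^{j+1}(p\bar\tau+q)^{l+1}}\ .
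\]
This series and its derivatives converge absolutely and locally uniformly. Averaging the identity $d\psi_n=u^{2n}d\tau-\bar u^{2n}d\bar\tau$ gives
\begin{equation}\label{dE}
d\Ec_n=\omega_n-\bar\omega_n\ .
\end{equation}
In particular $[\omega_n]$ is real, so the identification in (H1) commutes with conjugation.

\begin{lem}\label{lemzeta}
We have $\Ec_n=I_n-\bar I_n+\kappa_n$, where
\[
\kappa_n=\frac{2\pi i}{2n+1}\,\frac{\zeta(2n+1)}{\zeta(2n+2)}\,Y^{2n}\ .
\]
\end{lem}
\begin{proof}
By \eqref{dE} the equation holds for some constant $\kappa_n$. By the choice of $I_n$, the function $I_n-\bar I_n-\psi_n$ is exponentially small, and hence so is $\Ec_n-\psi_n-\kappa_n$. Thus $\kappa_n$ is $T$-invariant, that is, a multiple of $Y^{2n}$. To find the multiple, put $(X,Y)=(\tau,1)$ in $\Ec_n-\psi_n$, so that $u=0$ and $\bar u=2iy$. Integrate over $0\leq x\leq1$ and collect the terms with a given $p\geq1$ and a given class of $q$ modulo $p$. With $\varphi$ denoting Euler's function, the result is
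\[
\frac{1}{2n+1}\sum_{p\geq1}\frac{\varphi(p)}{p^{2n+2}}\int_\R\frac{(2iy)^{2n+1}\,dx}{(x+iy)(x-iy)^{2n+1}}\ .
\]
The sum is $\zeta(2n+1)/\zeta(2n+2)$. The integral is $2\pi i$, by the residue at $x=-iy$.
\end{proof}

\subsection{Length two}
For $a,b\geq1$ define an invariant one-form
\[
\eta=\bar\omega_a\otimes\Ec_b-\Ec_a\otimes\omega_b\ .
\]
It has polynomial growth as $y\to\infty$, by lemma \ref{lemzeta}.

\begin{lem}\label{lemconj}
The form $\eta$ is closed. On the kernel of $\uu\to\Es_a\oplus\Es_b$ we have
\[
\bar\rho_{a,b}-\rho_{a,b}=[\eta]\ .
\]
\end{lem}
\begin{proof}
Let $I=(I_a,I_b,I_{a,b})$, and multiply $\bar I$ on the right by an invariant function:
\[
J=\bar I\cdot(\Ec_a,\Ec_b,0)=(\bar I_a+\Ec_a,\ \bar I_b+\Ec_b,\ \bar I_{a,b}+\bar I_a\otimes\Ec_b)\ .
\]
By \eqref{dE} we have $dJ_1=\omega_a$, $dJ_2=\omega_b$ and
\[
dJ_3=\bar I_a\otimes\omega_b+\bar\omega_a\otimes\Ec_b=J_1\otimes\omega_b+\eta\ .
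\]
So $J$ solves \eqref{system} for $(\omega_a,\omega_b,\eta)$, and $\rho_J=\bar\rho_{a,b}$. In particular $d\eta=-\omega_a\wedge\omega_b=0$. A second solution of the same system is $I\cdot(0,0,\int\eta)$, whose homomorphism equals $\rho_{a,b}+[\eta]$ on $\uu$. The two homomorphisms are conjugate under $\mathcal P$. On the stated kernel they take values in $Z$, which is central in $\pp$, so they agree there.
\end{proof}

Define $\varpi:V_{2a}\otimes V_{2b}\to V_{2n}$ by $\langle\varpi(P\otimes Q),R\rangle=\langle P,Q,R\rangle$.

\begin{prop}\label{propRS}
Let $f=\sum a_me^{2\pi im\tau}$ be a normalised cuspidal eigenform of weight $2n+2$. Suppose that
\begin{equation}\label{range}
a\geq1\ ,\qquad2\leq b-a\leq n\leq a+b\ ,\qquad d=a+b+n+2\ .
\end{equation}
Then the coefficient $\lambda_f$ of $[\bar\omega_f]$ in $[\varpi\eta]$ is a non-zero multiple of $L(f,d)L(f,d-2a-1)$, and is not zero.
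\end{prop}
\begin{proof}
Write $\varpi\eta=\sum_g\lambda_g\bar\omega_g+\omega_{f_0}+d\phi$, where $f_0$ is a holomorphic modular form and $\phi$ is an invariant function. Since $d\phi$ has polynomial growth, so does $\phi$. Pair with $\omega_f$ and integrate. The term $d\phi$ contributes nothing by Stokes' formula. Multiples of $d\tau$ contribute nothing, and distinct eigenforms are orthogonal. Therefore
\[
\lambda_f\int_{\Gamma\backslash\HH}\langle\bar\omega_f,\omega_f\rangle=\int_{\Gamma\backslash\HH}\langle\bar\omega_a,\Ec_b,\omega_f\rangle=\int_{\Gamma_\infty\backslash\HH}\langle\bar\omega_a,\psi_b,\omega_f\rangle\ .
\]
By \eqref{tri}, the last integrand is a non-zero constant times $\overline{E_{2a+2}}\,f\,y^{d-1}dx\,dy$. As $y\to0$ we have $E_{2a+2}=O(y^{-2a-2})$ and $f=O(y^{-n-1})$, so this integrand is $O(y^{b-a-2})$. The integral thus converges absolutely, which justifies the unfolding.

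The Fourier coefficients of $E_{2a+2}$ of index $m\geq1$ are a fixed non-zero multiple of $e_m=\sum_{l\mid m}l^{2a+1}$. Integrating in $x$ and then in $y$ gives a non-zero constant times
\[
\sum_{m\geq1}\frac{a_me_m}{m^d}=\frac{L(f,d)\,L(f,d-2a-1)}{\zeta(2b+2)}\ ,
\]
where the equality is Rankin's identity of Euler products \cite[lemma 1]{Shim}. Hecke's bound $a_m=O(m^{n+1})$ shows that all these series converge absolutely, since $d-2a-1\geq n+3$. Both $L$-values are then convergent Euler products, and do not vanish.
\end{proof}

\bigskip
\begin{center}{\large\bf Part II: Derivations.}\end{center}

\section{The symbol of a derivation}\label{sectDer}
The Lie algebra $\kk$ kills every semi-simple object of $\Hc$. By (H1) and (H2) it kills $\sll$, $\uu^{ab}$ and $N$, so it acts on $\g$ through $\af$, as stated in the introduction. Let $D\in\af$.

\subsection{The Tate part}
On $\g/[\uu,\uu]$, the derivation $D$ is given by a cocycle $\sll\to\uu^{ab}$. By Whitehead's lemma it equals $\ad v$ for some $v\in\uu^{ab}$, which is unique because $\uu^{ab}$ has no invariants. Let $z_n(D)$ be the component of $v$ in $\Es_n$. The equation $DN=0$ gives $\varepsilon v=0$, so $z_n(D)$ lies in the copy of $\Q(2n+1)$ spanned by $Y^{2n}$. The composite of two elements of $\af$ is zero on $\g/[\uu,\uu]$. Hence $z_n$ vanishes on commutators.

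\subsection{The modular part}
Let $\qq_n\subset\uu$ be the inverse image of $\Cs_n$. It is an ideal of $\g$. Let $\pr_{a,b}:[\uu,\uu]\to\Es_a\otimes\Es_b$ be the corresponding component of $\pr$. It kills $[\uu,\qq_n]$. The restriction of $\pr_{a,b}\circ D$ to $\qq_n$ kills $[\uu,\uu]$. It is also equivariant, because $D[s,w]-[s,Dw]=[Ds,w]$ lies in $[\uu,\qq_n]$ for $s\in\g$ and $w\in\qq_n$. So it defines an element
\[
c(D)\in\Hom_{\sll}(\Cs_n,\Es_a\otimes\Es_b)\ .
\]
A commutator in $\af$ maps $\uu$ into $[\uu,[\uu,\uu]]$, so $c$ vanishes on commutators.

Suppose that $\Cs_n\neq0$, so that $n\geq5$, and let $d=2n+2+k$ with $k\geq0$. Put
\[
a=\max\{1,\lceil k/2\rceil\}\ ,\qquad b=n+k-a\ .
\]
Then $n-2\leq b-a\leq n$, and \eqref{range} holds. This is the pair with the smallest admissible index, as in \cite[\S19.5]{MMV}; any pair satisfying \eqref{range} would serve. The $V_{2n}$-isotypical part of $\Es_a\otimes\Es_b$ is $V_{2n}(k+2)$, and $V_f^\vee=V_f(2n+1)$. Hence
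\begin{equation}\label{type}
\Hom_{\sll}(\Cs_n,\Es_a\otimes\Es_b)\otimes\Qb=\bigoplus_fV_f^\vee(k+1)=\bigoplus_fV_f(d)\ .
\end{equation}
We define $c_{f,d}(D)$ to be the component of $c(D)$ in $V_f(d)$. No splitting has been used, so $z_n$ and $c_{f,d}$ commute with the Tannaka group of $\Hc$.

\section{Structure of derivations}

\subsection{Gradings}
The chosen splitting of $M$ grades $\g$. Apply Whitehead's lemma, in degree zero, to the successive quotients of the lower central series of $\uu$. This gives a decomposition $\g=\sll\ltimes\uu$ which respects the grading. Let $h\in\sll$ satisfy $hX=X$ and $hY=-Y$. Its eigenvalues define a second grading on $\g$, with even degrees, in which $\varepsilon$ has degree $-2$. A superscript $(j)$ denotes the component of $h$-degree $j$. By (H1),
\begin{equation}\label{W}
\deg_M-\deg_h=-1\ \text{ on }\Cs_n\ ,\qquad\deg_M-\deg_h=-2n-2\ \text{ on }\Es_n\ .
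\end{equation}
It follows that $\deg_h>\deg_M$ throughout $\uu$.

\subsection{The invariant part of $N$}
Write $N=\varepsilon+N_+$. By (H2), $N_+\in\uu$ has $M$-degree $-2$, so
\[
N=\varepsilon+N^{(0)}+N^{(2)}+\cdots\ .
\]
Let $\theta$ be the $\sll$-invariant part of $N_+$, or equivalently of $N^{(0)}$. By \eqref{W} it is a sum of brackets of two cuspidal generators. By invariance, $\pr\theta=\sum_n\theta_n$ with $\theta_n\in\Cs_n\otimes\Cs_n$.

\begin{lem}\label{lemtheta}
Each tensor $\theta_n$ is non-degenerate.
\end{lem}
\begin{proof}
Take $\alpha,\beta$ and $\rho_I$ as in lemma \ref{lemcusp}. Conjugating $\rho_I$ by $\exp(p)$, for a suitable $p\in A\oplus B$, gives a homomorphism $\rho$ which is the identity on $\sll$. Then
\[
\rho(N_+)=[p,\varepsilon]+\tfrac12[p,[p,\varepsilon]]+t\ .
\]
The component $[p,\varepsilon]\in A\oplus B$ is the value of $([\alpha],[\beta])$ on $N_+$. It is zero, because $\Cs_n$ lies in odd $M$-degrees. So $\rho(N_+)=t$, and $\rho(\theta)=t$ by equivariance.

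Now $\Cs_n=H^1_{\mathrm{cusp}}(\Gamma;V_{2n})^\vee\otimes V_{2n}$. The invariant tensor $\theta_n$ is thus the product of a bilinear form on $H^1_{\mathrm{cusp}}(\Gamma;V_{2n})$ with the tensor dual to $\langle\ ,\ \rangle$. By \S\ref{sectHeis}, the equation $\rho(\theta)=t$ says that this form is a non-zero multiple of $\int_{\Gamma\backslash\HH}\langle\alpha,\beta\rangle$. It is non-degenerate because the Petersson product is.
\end{proof}

\subsection{Heights and heads}
By Whitehead's lemma, each $D\in\agr$ can be written uniquely as
\[
D=\ad v+\delta\ ,
\]
where $v\in\uu$ has no invariant part and $\delta$ kills $\sll$. The derivation $\delta$ is $\sll$-equivariant, and so preserves $h$-degrees. Thus, for $j\neq0$, the component of $D$ which shifts $h$-degrees by $j$ is $\ad v^{(j)}$. Only finitely many $M$-degrees occur in $v$. Since $\deg_h>\deg_M$, its $h$-degrees are bounded below.

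\begin{defn}
The \emph{height} of $D$ is the least integer $\ell\geq0$ such that $v^{(j)}=0$ for all $j<-\ell$. If $\ell>0$, the \emph{head} of $D$ is $v^{(-\ell)}\in\uu$.
\end{defn}

\begin{prop}\label{propheight}
If $D\in\agr$ has height zero, then $\Phi(D)=0$.
\end{prop}
\begin{proof}
The element $z_n(D)$ is a component of $v^{(-2n)}$, so it vanishes. Next consider
\[
0=DN=[v,\varepsilon]+[v,N_+]+\delta N_+\ .
\]
In $h$-degree $-2$ this reads $[v^{(0)},\varepsilon]=0$. So $v^{(0)}$ is invariant, and therefore zero. In $h$-degree $0$ it then reads $[v^{(2)},\varepsilon]+\delta N^{(0)}=0$. Taking invariant parts gives $\delta\theta=0$.

Since $\delta\uu\subset[\uu,\uu]$, it induces a derivation of degree one of the tensor algebra on $\uu^{ab}$, and this derivation kills $\sum_m\theta_m$. Fix $n$. By lemma \ref{lemtheta}, $\theta_n=\sum_iw_i\otimes w_i'$ for two bases $(w_i)$, $(w_i')$ of $\Cs_n$. Take the component of $\delta\sum_m\theta_m$ in $\Cs_n\otimes\Es_a\otimes\Es_b$. The terms in which $\delta$ acts on the first factor end in a cuspidal letter, and do not contribute. What remains is
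\[
\sum_iw_i\otimes\pr_{a,b}(\delta w_i')=0\ .
\]
So $\pr_{a,b}\circ\,\delta$ vanishes on $\qq_n$. The same holds for $\pr_{a,b}\circ\ad v$, and hence $c(D)=0$.
\end{proof}

\bigskip
\begin{center}{\large\bf Part III: The Galois action.}\end{center}

\section{Zeta and modular elements}

\subsection{Extensions}
\begin{lem}\label{lemext}
Let $0\to A\to\Xc\to\Q(0)\to0$ be exact in $\Hc$, where $A$ is semi-simple and $F^0A=0$. Let $r\in F^0\Xc_\C$ lift $1$. The image of the map $\kk\to A$, $D\mapsto D\cdot r$, is a subobject $A'$ of $A$, and $r-\bar r\in A'_\C$.
\end{lem}
\begin{proof}
Since $\kk$ kills $A$, the map is unchanged if $r$ is replaced by any other lift of $1$. It is therefore defined over $\Q$ and commutes with the Tannaka group, so its image is a subobject. The quotient $\Xc/A'$ is killed by $\kk$, so it is semi-simple and the extension splits modulo $A'$. A splitting provides a real lift of $1$ in $F^0(\Xc/A')_\C$. As $F^0(A/A')=0$, this lift is the image of $r$. Thus $r\equiv\bar r$ modulo $A'_\C$.
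\end{proof}

\subsection{Zeta elements}
Let $\Xc\subset\Hom(\g,\Es_n)$ consist of the cocycles whose restriction to $\uu$ is a scalar multiple of the projection onto $\Es_n$. It is an object of $\Hc$, and the scalar defines a morphism $\Xc\to\Q(0)$. The kernel consists of the coboundaries $s\mapsto sw$, for $w\in\Es_n$, and is isomorphic to $\Es_n$. It is semi-simple with $F^0=0$.

Let $r$ be the first component of $\rho_{n,n}$. It lifts $1$, and lies in $F^0$ by (H3). It is the derivative of the cocycle $\gamma\mapsto I_n-\gamma\star I_n$. By lemma \ref{lemzeta}, this cocycle minus its conjugate is $\gamma\mapsto\gamma\kappa_n-\kappa_n$. Hence
\[
r-\bar r=\kappa_n\neq0\ ,\qquad\text{while}\qquad D\cdot r=-r\circ D=z_n(D)\quad\text{for }D\in\kk\ .
\]
By lemma \ref{lemext}, $z_n$ is non-zero on $\kk$, and so maps it onto $\Q(2n+1)$.

\subsection{Modular elements}
Let $\Xc\subset\Hom(\qq_n,\Es_a\otimes\Es_b)$ consist of the $\g$-equivariant maps whose restriction to $[\uu,\uu]$ is a scalar multiple of $\pr_{a,b}$. Again the scalar defines a morphism $\Xc\to\Q(0)$ in $\Hc$. Its kernel is $\Hom_{\sll}(\Cs_n,\Es_a\otimes\Es_b)$. By \eqref{type} this is semi-simple, and it has $F^0=0$ because $d\geq2n+2$.

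Let $r$ be the restriction of $\rho_{a,b}$ to $\qq_n$. By \S\ref{sectHeis} it takes values in $Z=\Es_a\otimes\Es_b$ and equals $\pr_{a,b}$ on $[\uu,\uu]$. It is equivariant because $\rho_{a,b}$ is a homomorphism and $Z$ is central in $\pp$. So $r$ lifts $1$, and it lies in $F^0$ by (H3). By lemma \ref{lemconj},
\[
r-\bar r=-[\eta]\big|_{\Cs_n}\ ,\qquad\text{while}\qquad D\cdot r=-r\circ D=-c(D)\quad\text{for }D\in\kk\ .
\]
By proposition \ref{propRS}, $r-\bar r$ has a non-zero component in every $V_f(d)$. By lemma \ref{lemext}, $c_{f,d}(\kk)$ is a non-zero subobject of $V_f(d)$. Since $V_f(d)$ is simple, $c_{f,d}$ is surjective.

\subsection{Proof of theorem \ref{thmA}}
We have shown that $z_n$ and $c_{f,d}$ define surjective morphisms from $\kk^{ab}$, which is a product of simple objects. Choose any sections of them. Let $\sigma_{2n+1}$ be the image of a generator of $\Q(2n+1)$, and let $\sigma'_f(d),\sigma''_f(d)$ be the images of a basis of $V_f(d)$. The types are distinct (\S\ref{sectConv}), so each of these elements is killed by all the functionals except its own. Their symbols are therefore linearly independent.

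The map $\Phi$ is defined on all of $\af$ and kills commutators. So these elements remain non-zero in $(\LieA)^{ab}$. A lift has the same symbol as the element which it lifts, and is thus a non-zero derivation of $\g$. \qed

\section{Freeness theorem}

\begin{proof}[Proof of theorem \ref{thmB}]
Lifts of the zeta and modular elements lie in $\agr$ and have independent symbols, so it is enough to prove the second assertion. A relation involves only finitely many elements. Let, then, $D_1,\ldots,D_r\in\agr$ have linearly independent symbols.

Consider the operation of replacing one $D_i$ by $D_i-P$, where $P$ is a Lie polynomial in the $D_j$ with $j\neq i$. It comes from an automorphism of the free Lie algebra on $r$ letters, so it does not affect the conclusion. It changes $\Phi(D_i)$ by a linear combination of the other symbols, so it preserves the hypothesis. Heights are non-negative integers. We may therefore assume that no such operation lowers the height of any $D_i$.

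Let $\ell_i$ be the height of $D_i$. By proposition \ref{propheight} we have $\ell_i>0$, so $D_i$ has a head $v_i$. Give the $i$-th letter the degree $\ell_i$. If $P$ is a Lie polynomial which is homogeneous of degree $\ell$, then
\begin{equation}\label{lead}
P(D_1,\ldots,D_r)=\ad P(v_1,\ldots,v_r)+\big(\text{terms of $h$-degree}>-\ell\big)\ ,
\end{equation}
where the first term on the right has $h$-degree $-\ell$.

Let $\mathfrak b\subset\uu$ be the closed subalgebra generated by the $v_i$. Suppose that they are linearly dependent in $\mathfrak b^{ab}$. A homogeneous component of the dependence gives $v_i=P(v_1,\ldots,v_r)$ for some $i$, where $P$ has degree $\ell_i$ and no linear term in the $i$-th letter. All the $\ell_j$ are positive, so $P$ does not involve the $i$-th letter at all. By \eqref{lead}, $D_i-P(D_1,\ldots,D_r)$ has height less than $\ell_i$, contrary to our assumption. So the $v_i$ are independent in $\mathfrak b^{ab}$, and by \S\ref{sectSW} they satisfy no Lie relation.

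Finally, let $R$ be a non-zero Lie polynomial, and let $P$ be its non-zero component of largest degree $\ell$. By \eqref{lead}, the component of $h$-degree $-\ell$ in $R(D_1,\ldots,D_r)$ is $\ad P(v_1,\ldots,v_r)$. It sends $h$ to $\ell\,P(v_1,\ldots,v_r)\neq0$. Hence $R(D_1,\ldots,D_r)\neq0$.
\end{proof}

\begin{rem}\label{remlifts}
There is a version which does not mention a splitting. Let $D_i\in M_{m_i}\af$, and suppose that the symbols $\Phi(D_i)$ are linearly independent and pure of weights $m_i$. The component of $M$-degree $m_i$ in $D_i$ lies in $\agr$ and has the same symbol as $D_i$. A relation between the $D_i$ would give, in its highest $M$-degree, a relation between these components. So the $D_i$ freely generate a free Lie algebra.
\end{rem}

\end{document}
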